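# The Brezis–Véron theorem for polyharmonic equations: a sharp criterion and singular minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $(-\Delta)^m u+|u|^{q-1}u=0$ for $q\ge n/(n-2m)$, with no assumption on the sign or growth of $u$. We give an explicit condition on $(m,n,q)$ under which all isolated singularities are removable and all weak solutions are classical. For complex-valued solutions the condition is also necessary. For real solutions, the Brezis–Véron theorem holds for $\Delta^2$ in every dimension $n>4$, and it holds for $(-\Delta)^3$ if and only if $n\le30$. For every $m\ge3$ and $q>1$ we construct unbounded real energy minimizers in high dimensions. This answers negatively the question of classical solvability for higher order semilinear equations with a sign condition.

## 1. Introduction

Throughout,
$$L=(-\Delta)^m,\qquad d=n-2m>0,\qquad q>1,\qquad a=\frac{2m}{q-1},$$
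and $\Gamma=c_{m,n}|x|^{-d}>0$ is the fundamental solution of $L$. We consider
$$Lu+|u|^{q-1}u=f,\qquad u:\Omega\subset\mathbb R^n\to\mathbb R^N. \tag{1}$$
A *weak solution* is a distributional solution in $H^m_{loc}\cap L^{q+1}_{loc}$. Note that $q\ge n/d$ means $a\le d$, and that $q$ exceeds the Sobolev exponent $(n+2m)/d$ exactly when $a<d/2$.

### Known results

**Removability.** For $m=1$ and $q\ge n/(n-2)$, Brezis and Véron [BV] proved that every solution of (1) with $f=0$ in a punctured ball extends to a classical solution. For general $m$, the restriction $q\ge n/d$ is necessary. Indeed, for smaller $q$ the contraction principle gives a singular solution of $u=\varepsilon\Gamma-\Gamma*(1_{B_1}|u|^{q-1}u)$.

For higher order operators, Baras and Pierre [BP] and Kon'kov and Shishkov [KS1, KS2] proved removability in the distributional sense by the test function method. This method requires a one-sided inequality such as $\pm Lu\ge|u|^q$, so for (1) it applies to solutions of one sign. The local energy estimates of Bernis [B] allow sign changes, but they give finite energy near the singularity only when $q\ge(n+2m)/d$.

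**Regularity.** For $m=1$, the sign condition $ug(x,u)\ge0$ suffices for classical solvability of the Dirichlet problem for $Lu+g(x,u)=f$. Whether it suffices for $m\ge2$ is an old question; see [GS, SS].

- Von Wahl [W] and Luckhaus [Lu] treated growth up to the Sobolev exponent.
- Tomi [T] treated $m=2$ with monotone $g(u)$.
- Grunau and Sweers [GS], and Schnieders and Sweers [SS], allowed faster growth for one sign of $u$ at the price of slower growth for the other.

To my knowledge, the Brezis–Véron theorem for sign-changing solutions was open for every $m\ge2$, and regularity for supercritical powers was open for every $m\ge3$.

### New results

For $q\ge n/d$, put $b=\min(a,d-a)$. For $\xi>0$ define
$$\psi(\xi)=\sum_{j=0}^{m-1}\Big(\arctan\frac{\xi}{b+2j}-\arctan\frac{\xi}{d-b+2j}\Big)=\sum_{j=0}^{m-1}\int_{b+2j}^{d-b+2j}\frac{\xi\,ds}{s^2+\xi^2}, \tag{2}$$
where $\arctan(\xi/0)=\pi/2$. Our condition is
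$$\psi(\xi)<\pi\quad\text{for all }\xi>0. \tag{H}$$

**Theorem 1.** *Let $q\ge n/d$.*

*(i) Assume (H). Let $N\ge1$ and $f\in L^\infty(B_1)$. Every weak solution of (1) in $B_1\setminus\{0\}$ belongs to $W^{2m,p}_{loc}(B_1)$ for all $p<\infty$ and solves (1) in $B_1$. It is classical if $f$ is Hölder continuous. Moreover, weak solutions with $f=0$ in any open set $\Omega$ satisfy the Keller–Osserman bound*
$$|u(x)|\le C(m,n,q,N)\operatorname{dist}(x,\partial\Omega)^{-a}.$$

*(ii) If (H) fails, then (1) with $f=0$ has a complex-valued solution $A|x|^{-a-i\xi}$ in $\mathbb R^n\setminus\{0\}$, for some $A,\xi>0$.*

Thus (H) is necessary and sufficient when $N\ge2$. The obstruction also occurs for real solutions.

**Theorem 2.** *Let $m\ge3$ and $q\ge n/d$. Suppose that either*

*(a) $d\ge31b+60$, or*

*(b) $m=3$, $n\ge31$ and $q=n/(n-6)$.*

*Then (1) with $f=0$ has a real solution $u=|x|^{-a}v(\log\frac1{|x|})$ in $\mathbb R^n\setminus\{0\}$, where $v\in C^{2m}(\mathbb R)$ is periodic and $v\not\equiv0$.*

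When $q=n/d$, these solutions have $|u|^q\notin L^1(B_1)$. Their singularity is therefore not removable even in the weak sense of [KS1].

**Corollary 3.** *The conclusions of Theorem 1(i) hold for all $q\ge n/d$ in each of the cases*
$$m\le2;\qquad n\le2m+4;\qquad m=3\ \text{ and }\ n\le30.$$
*The bound $n\le30$ is sharp for real solutions. For all $m\ge3$ and $n>2m$, the conclusions also hold whenever $|d-2a|<d\sin(\pi/m)$, a range which includes supercritical powers.*

**Corollary 4.** *Let $m\ge3$, $q>1$ and $n\ge2m+60+62m/(q-1)$. There is a real $f\in C_c^\infty(B_1)$ such that the unique minimizer of*
$$\int_{B_1}\Big(\frac12|D^mu|^2+\frac{|u|^{q+1}}{q+1}-fu\Big)$$
*among real $u\in H_0^m\cap L^{q+1}$ is unbounded. Hence the Dirichlet problem for (1) has no classical solution. For example, this happens for $-\Delta^3u+u^3=f$ when $n\ge159$.*

Finally we treat arbitrary absorption terms, that is, the inequality
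$$u\,Lu+|u|^{q+1}\le0\quad\text{in }B_1\setminus\{0\},\qquad u\in C^{2m}(B_1\setminus\{0\};\mathbb R). \tag{3}$$
It covers $Lu+g(x,u)=0$ whenever $g(x,u)\operatorname{sign}u\ge|u|^q$. Here the critical dimensions are different.

**Theorem 5.** *Let $m\ge2$ and $q\ge n/d$.*

*(i) If $n\le2m+2$ or $(m,n)=(2,7)$, every solution of (3) is bounded near $0$.*

*(ii) If $m=2$ and $n\ge9$, or $m\ge3$ and $n\ge2m+3$, then (3) has a solution that is unbounded near $0$. In these dimensions there are also $f\in C_c^\infty(B_1)$ and $g\in C^\infty(\mathbb R^n\times\mathbb R)$, odd and nondecreasing in $u$, such that $Lu+g(x,u)=f$ has no classical solution in $B_1$ with zero Dirichlet data.*

Two cases are left undecided: real solutions of (1) when (H) fails but Theorem 2 does not apply, and the pair $(m,n)=(2,8)$ in Theorem 5.

### Sources of the methods

Theorem 1 rests on a Fourier version of the monotonicity formula, in the spirit of Popov's criterion in control theory. For the equation with the opposite sign, monotonicity formulas were found by Dávila, Dupaigne, Wang and Wei [DDWW] for $m=2$, and by Blatt and by Luo, Wei and Zou for $m=3$ (see [LWZ]). The bound $n\le30$ occurs in [LWZ] as a sufficient condition for such a formula.

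Theorem 2 is a rigorous form of the harmonic balance method. Theorem 5(i) uses Maz'ya's weighted positivity [M1, M2]. Li [Li] recently disproved the polyharmonic Wiener test in higher dimensions by removing a sequence of rescaled compact sets from a ball. Theorem 5(ii) uses a related superposition of scales, with potentials in place of holes.

## 2. Local estimates

If $u$ solves (1), then $u_{x,r}(y)=r^au(x+ry)$ solves (1) with right side $r^{a+2m}f(x+ry)$. Weak solutions can be tested against compactly supported functions in $H^m\cap L^{q+1}$. We write $\operatorname{avg}$ for the mean value.

The first lemma is essentially due to Bernis.

**Lemma 6.** *A weak solution of (1) in $B_1$ satisfies*
$$\|u\|^2_{H^m(B_{1/2})}+\int_{B_{1/2}}|u|^{q+1}\le C\Big(\min\{1,\|u\|_{L^2(B_1)}^2\}+\|f\|_\infty^2\Big).$$
*The same holds, with $f=0$, if $u\in C^{2m}(B_1)$ and $uLu+|u|^{q+1}\le0$.*

*Proof.* Take $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$, and an integer $s$ with $(s-m)(q+1)\ge2s$. Set
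$$I_j=\int\eta^{2(s-m+j)}|D^ju|^2,\qquad J=\int\eta^{2s}|u|^{q+1}.$$
Integration by parts gives $I_j\le CI_{j-1}^{1/2}(I_j^{1/2}+I_{j+1}^{1/2})$ for $0<j<m$. Hence $I_j\le\varepsilon I_m+C_\varepsilon I_0$ for $j<m$. Testing with $\eta^{2s}u$ gives
$$I_m+J\le C\sum_{j<m}I_m^{1/2}I_j^{1/2}+C\|f\|_\infty I_0^{1/2},$$
so $I_m+J\le C(I_0+\|f\|_\infty^2)$. Finally, $I_0\le\|u\|_{L^2(B_1)}^2$, and $I_0\le CJ^{2/(q+1)}$ by Hölder's inequality. Since $2/(q+1)<1$, the lemma follows. ∎

**Lemma 7.** *For a weak solution of (1) in $B_1$, put $E(u)=\|u\|_{L^2(B_1)}+\|f\|_{L^\infty(B_1)}$. There are $\varepsilon_0,C>0$ such that $E(u)\le\varepsilon_0$ implies $\|u\|_{L^\infty(B_{1/8})}\le CE(u)$.*

*Proof.* Fix $0<\delta<\min(a,m/q)$. We claim that there are $\vartheta\in(0,\frac14)$ and $\varepsilon_1>0$ such that
$$E(u)\le\varepsilon_1\quad\Longrightarrow\quad E(u_{0,\vartheta})\le\vartheta^{a-\delta}E(u). \tag{4}$$
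Consider solutions $u_j$ with $0<E_j=E(u_j)\to0$. By Lemma 6, $u_j/E_j$ is bounded in $H^m(B_{1/2})$, and
$$E_j^{-1}\int_{B_{1/2}}|u_j|^q\le CE_j^{(q-1)/(q+1)}\to0 .$$
So a subsequence of $u_j/E_j$ converges in $L^2(B_{1/2})$ to some $w$ with $\|w\|_2\le1$ and $|Lw|\le1$. Such $w$ are uniformly bounded on $B_{1/4}$. Along the subsequence,
$$\limsup E((u_j)_{0,\vartheta})/E_j\le C_0\vartheta^a,$$
with $C_0$ independent of $\vartheta$ and of the sequence. Choosing $C_0\vartheta^\delta<1$ proves (4) by contradiction.

Now let $E=E(u)$ be small. Iterating (4) gives $E(u_{x,r})\le CEr^{a-\delta}$ for $x\in B_{1/2}$ and $r\le\frac12$. By Lemma 6 and the identity $a(q+1)=2a+2m$, for $r\le\frac14$ we get
$$\operatorname{avg}_{B_r(x)}|u|\le CEr^{-\delta},\qquad \operatorname{avg}_{B_r(x)}|u|^{q+1}\le CE^2r^{-2m-2\delta}.$$
Hölder's inequality, with weights $1/q$ and $1-1/q$, yields
$$\operatorname{avg}_{B_r(x)}|u|^q\le CEr^{-2m+\gamma},\qquad\gamma=2m/q-2\delta>0.$$
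Summing over dyadic radii shows that $Z=\Gamma*\big(1_{B_{1/4}}(f-|u|^{q-1}u)\big)$ satisfies $|Z|\le CE$ on $B_{1/4}$. The function $u-Z$ is polyharmonic there, with $L^2$ norm at most $CE$. Interior estimates finish the proof. ∎

## 3. Proof of Theorem 1

### The symbol

If $Y_k$ is a spherical harmonic of degree $k$, then $L(r^{-z}Y_k)=P_k(z)r^{-z-2m}Y_k$, where
$$P_k(z)=\prod_{j=0}^{m-1}(z+k+2j)(d-z+k+2j).$$
Write $x=e^{-t}\theta$ and $u=|x|^{-a}v(t,\theta)$. For bounded $f$, equation (1) becomes
$$\mathcal Lv+|v|^{q-1}v=\tilde f,\qquad|\tilde f|\le Ce^{-t}\quad(t>0). \tag{5}$$
Here $\mathcal L$ is a real polynomial in $\partial_t$ and $\Delta_{S^{n-1}}$ of order $2m$. It multiplies $e^{i\xi t}Y_k$ by
$$p_k(\xi)=P_k(a+i\xi)=\prod_{j=0}^{m-1}\big(X_j+i(d-2a)\xi\big),$$
where $X_j=(a+k+2j)(d-a+k+2j)+\xi^2$. In particular:

- $p_k(0)\ge0$, because $0<a\le d$;
- $\operatorname{Re}p_k(\xi)>0$ when $k+|\xi|$ is large;
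- $|\xi\operatorname{Im}p_k(\xi)|\le C(1+k+|\xi|)^{2m}$.

Let $\sigma=\operatorname{sign}(d-2a)$.

**Lemma 8.** *If (H) holds and $a\ne d/2$, there is $c>0$ such that $\sigma\xi\operatorname{Im}p_k(\xi)\ge c\xi^2$ for all $k\ge0$ and $\xi\in\mathbb R$.*

*Proof.* Write $\operatorname{Im}p_k=(d-2a)\xi\,Q(k,\xi)$. The polynomial $Q$ is even in $\xi$ and has leading part $m(k^2+\xi^2)^{m-1}$. It therefore suffices to show that $Q>0$ pointwise.

At $\xi=0$ we have $Q=\sum_j\prod_{l\ne j}X_l>0$. For $\xi>0$, adding the arguments of the factors gives
$$\sigma\arg p_k(\xi)=\sum_{j=0}^{m-1}\int_{b+k+2j}^{d-b+k+2j}\frac{\xi\,ds}{s^2+\xi^2}. \tag{6}$$
The integrand decreases in $s$, so this number lies in $(0,\psi(\xi)]\subset(0,\pi)$. ∎

### Improving on the scaling rate

**Proposition 9.** *Under the hypotheses of Theorem 1(i), $|u(x)|=o(|x|^{-a})$ as $x\to0$.*

*Proof.* Apply Lemma 6 to $u_{x,|x|/2}$. It shows that $v$ is bounded in $H^m\cap L^{q+1}$ on the slabs $S_t=(t,t+1)\times S^{n-1}$, uniformly for $t\ge1$. By Lemma 7, applied to the same rescalings, it suffices to prove
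$$\|v\|_{L^2(S_t)}\to0\qquad(t\to\infty). \tag{7}$$
Let $\chi(t)$ be supported in $[2,T+1]$ and equal to $1$ on $[3,T]$, with derivatives bounded independently of $T$. Put $w=\chi v$. Constants below do not depend on $T$ or on the step $h$.

If $a=d/2$, then $p_k\ge c>0$. Testing (5) with $\chi^2v$ gives $c\int|w|^2\le\langle\mathcal Lw,w\rangle\le C$, since the commutator terms are supported in two slabs. This proves (7).

Suppose $a\ne d/2$. For $0<h<1$ put $v^h(t)=v(t-\sigma h)$ and $D_hv=(v-v^h)/h$. Test (5) with $\chi^2D_hv$. By convexity and a change of variable,
$$\int\chi^2|v|^{q-1}v\cdot D_hv\ge\frac1{q+1}\int\frac{\chi^2(t)-\chi^2(t+\sigma h)}h\,|v|^{q+1}\ge-C.$$
The term containing $\tilde f$ is bounded, because $D_hv$ is bounded in $L^2$ on slabs. The linear term is
$$\langle\mathcal Lv,\chi^2D_hv\rangle=\langle\mathcal Lw,D_hw\rangle-\langle[\mathcal L,\chi]v,D_hw\rangle-\langle\mathcal Lv,\chi(D_h\chi)v^h\rangle.$$
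The last two terms involve only a bounded number of slabs. They are bounded by the $H^{1-m}\times H^{m-1}$ and $H^{-m}\times H^m$ dualities, respectively. Hence $\langle\mathcal Lw,D_hw\rangle\le C$.

Let $\hat w_k$ be the Fourier transform in $t$ of the degree $k$ component of $w$. By Plancherel's theorem,
$$\sum_k\int\Big(\operatorname{Re}p_k(\xi)\frac{1-\cos h\xi}h+\sigma\operatorname{Im}p_k(\xi)\frac{\sin h\xi}h\Big)\|\hat w_k(\xi)\|^2d\xi\le C.$$
The first term in the bracket is at least $-Ch$, since $\operatorname{Re}p_k$ is negative only on a bounded set of $(k,\xi)$. Dominated convergence applies to the second term, since $w\in H^m$. Letting $h\to0$ and using Lemma 8, we get $\int|\partial_tw|^2\le C$. Thus
$$\int_3^\infty\!\!\int_{S^{n-1}}|\partial_tv|^2<\infty. \tag{8}$$

Let $t_j\to\infty$. A subsequence of $v(t_j+\cdot,\cdot)$ converges weakly in $H^m_{loc}\cap L^{q+1}_{loc}$, and strongly in $L^2_{loc}\cap L^q_{loc}$, to a solution $\omega$ of (5) with zero right side. By (8), $\omega$ is independent of $t$. Testing its equation on the sphere with $\omega$ gives
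$$\sum_kp_k(0)\|\omega_k\|^2+\int_{S^{n-1}}|\omega|^{q+1}=0.$$
So $\omega=0$, which proves (7). ∎

### A linear removability lemma

We use two standard facts.

**(F1)** A polyharmonic function in a punctured ball which is $o(|x|^{-d-1})$ equals $c_0\Gamma$ plus a function polyharmonic in the whole ball. Indeed, it is integrable, its image under $L$ is supported at $0$, and the growth bound excludes derivatives of $\Gamma$.

**(F2)** For $0<\beta<d$ we have $\Gamma*|x|^{-\beta-2m}=C_\beta|x|^{-\beta}$ with $C_\beta<\infty$.

**Lemma 10.** *Suppose $Lu+Vu=f\in L^\infty$ in a punctured neighbourhood of $0$, where $V\ge0$ is scalar, $V=o(|x|^{-2m})$ and $|u|=o(|x|^{-d})$. Then $|u|=O(|x|^{-\delta})$ for every $\delta>0$, and the equation holds across $0$.*

*Proof.* Work in a small ball $B_\rho$, with $\rho=e^{-t_0}$. Put $g=Vu$ and $\mu=\sup_{B_\rho}|x|^{2m}V$. We can make $\mu$ as small as we wish by decreasing $\rho$.

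*Step 1: $|u|=O(|x|^{1/2-d})$.* Since $|g(y)|\le C|y|^{-n}$, the integral
$$Z(x)=\int_{B_\rho}\big(\Gamma(x-y)-\Gamma(x)\big)g(y)\,dy$$
converges for $x\ne0$. It is $O(|x|^{-d}\log\frac1{|x|})$ and solves $LZ=g$ in the punctured ball. By (F1), $u=H+c_0\Gamma-Z$ with $H$ bounded. For $|x|=e^{-t}$ we rewrite this as $u/\Gamma=c(t)+R(x)$, where
$$c(t)=c_0+\int_{e^{-t}<|y|<\rho}g,\qquad \Gamma(x)R(x)=H(x)-\int_{B_\rho}\big(\Gamma(x-y)-1_{|y|<|x|}\Gamma(x)\big)g(y)\,dy.$$
The absolute value of the last kernel has mean at most $Ce^{-|t-s|}\Gamma(x)$ over the sphere $|y|=e^{-s}$. This follows from the mean value theorem when $|y|\le|x|/2$, from $d\ge1$ when $|y|\ge2|x|$, and from $d<n-1$ in between.

Let $M(t)$ and $R^*(t)$ be the suprema of $|u|/\Gamma$ and $|R|$ over $0<|x|\le e^{-t}$. Then
$$R^*(t)\le C_1e^{-t}+C\mu\,\mathcal TM(t),\qquad\mathcal TM(t)=\sup_{t'\ge t}\int_{t_0}^\infty e^{-|t'-s|}M(s)\,ds, \tag{9}$$
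where $C$ does not depend on $\rho$. Since $M(t)\to0$, also $R^*(t)\to0$ and $c(t)\to0$.

We now use the sign of $V$. For almost every $t$,
$$c'(t)=e^{-t}\int_{|y|=e^{-t}}V\Gamma\,(c(t)+R)\,dS .$$
Hence $c\cdot c'\ge0$ wherever $|c|\ge R^*$. If $|c(t_1)|>R^*(t_1)$ for some $t_1$, then $|c|$ is nondecreasing on $[t_1,\infty)$, because $R^*$ is nonincreasing. This contradicts $c\to0$. Therefore $|c|\le R^*$, and so $M\le2R^*$.

The operator $\mathcal T$ is monotone and sublinear, with $\mathcal T1\le3$ and $\mathcal Te^{-t/2}\le3e^{-t/2}$. Choose $\rho$ so that $6C\mu\le\frac12$. Iterating (9) gives
$$M(t)\le4C_1e^{-t/2}+2^{-j}M(t_0)\qquad\text{for all }j.$$
This proves Step 1.

*Step 2.* Now $g\in L^1$. By (F1) and (F2),
$$u=H-\Gamma*(1_{B_\rho}Vu),$$
with a new bounded function $H$ satisfying $LH=f$. So the equation holds across $0$. Given $0<\delta<d$, decrease $\rho$ until $\mu\max(C_\delta,C_{d-1/2})\le\frac12$. Iterating the representation gives
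$$|u|\le C|x|^{-\delta}+C2^{-j}|x|^{1/2-d}\qquad\text{for all }j.$$
Let $j\to\infty$. ∎

### Conclusion of the proof

(i) By Proposition 9 and $a\le d$, Lemma 10 applies with $V=|u|^{q-1}$. So (1) holds across $0$, and $|u|^q\in L^p$ near $0$ for every finite $p$. Hence $u\in W^{2m,p}$ near $0$. The same argument applies at every other point of $B_1$. Schauder theory gives the classical statement.

For the Keller–Osserman bound, by scaling it suffices to bound $|u(0)|$ for solutions in $B_1$ with $f=0$. Suppose $|u_j(0)|\to\infty$. By Lemma 6, a subsequence converges in $L^2(B_{1/2})$ to a weak solution $u$, which is bounded near $0$ by what we have just proved. Thus $E(u_{0,r})<\varepsilon_0$ for some $r<\frac12$. The same holds for $u_j$ with $j$ large in the subsequence, and this contradicts Lemma 7.

(ii) The function $\psi$ is continuous and tends to $0$ at infinity. If (H) fails, then $\psi(\xi)=\pi$ for some $\xi>0$, and $p_0(\xi)<0$ by (6). Take $A=(-p_0(\xi))^{1/(q-1)}$. ∎

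## 4. Proof of Theorem 2

Write $p=p_0$. In both cases $\sigma=\pm1$, and for $\xi>0$
$$\arg p(\xi)=\sigma\psi(\xi),\qquad|p(\xi)|=\prod_{j=0}^{m-1}|b+2j+i\xi|\,|d-b+2j+i\xi|. \tag{10}$$
We need a nonzero real periodic solution of
$$P_0(a+\partial_t)v+|v|^{q-1}v=0. \tag{11}$$

In this section $k$ runs over $3,5,7,\dots$. We have $\sum k^{-2}<0.234$ and $\sum k^{-3}<0.052$. For $\beta,\kappa>0$, let $X$ be the set of functions
$$w(s)=\cos s+\operatorname{Re}\sum_kw_ke^{iks},\qquad|w_k|\le\beta\kappa k^{-3}.$$
It is a compact convex subset of $C^1(\mathbb R/2\pi\mathbb Z)$. For $w\in X$ put
$$G=|w|^{q-1}w,\qquad G_l=\frac1\pi\int_0^{2\pi}Ge^{-ils}ds.$$
Since $G(s+\pi)=-G(s)$, only odd $l$ occur.

**Lemma 11.** *Equation (11) has a nonzero real periodic solution if there are $\xi_0,\beta,\kappa>0$ such that:*

1. *$|p(\xi_0)/p(k\xi_0)|\le\beta k^{-3}$ for all $k$;*
2. *$\operatorname{Re}G_1>0$ and $|G_k|\le\kappa\operatorname{Re}G_1$ for all $k$ and all $w\in X$;*
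3. *$\psi(\xi_0)>\pi+0.234\,\beta\kappa^2$.*

*Proof.* For $w\in X$, the product $Gw'$ is the derivative of a periodic function. Hence
$$0=\frac1\pi\int_0^{2\pi}Gw'=\operatorname{Im}G_1+\sum_kk\operatorname{Im}(G_k\overline{w_k}).$$
By condition 2, the principal argument of $G_1$ satisfies $|\arg G_1|\le0.234\,\beta\kappa^2$ and $|\arg G_1|<\pi/2$. Choose $\xi_1>\xi_0$ with $\psi(\xi_1)<\pi/2$. Then
$$\Phi(w,\xi)=\psi(\xi)-\pi-\sigma\arg G_1$$
is positive at $\xi=\xi_0$ and negative at $\xi=\xi_1$, for every $w\in X$.

Let $\Pi$ be the nearest point projection of $\mathbb R$ onto $[\xi_0,\xi_1]$. Define a continuous map $(w,\xi)\mapsto(\tilde w,\tilde\xi)$ by
$$\tilde w_k=\frac{p(\xi)}{p(k\xi)}\,\frac{G_k}{G_1},\qquad\tilde\xi=\Pi\big(\xi+\Phi(w,\xi)\big).$$
For $y\ge0$, the ratio $|y+i\xi|/|y+ik\xi|$ is nonincreasing in $\xi$. So condition 1 persists for $\xi\ge\xi_0$, and the map sends $X\times[\xi_0,\xi_1]$ into itself. Schauder's theorem gives a fixed point $(w,\xi)$. The signs of $\Phi$ at the endpoints force $\Phi(w,\xi)=0$.

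By (10), $p(\xi)=-A^{q-1}G_1$ for some $A>0$. The fixed point equation then gives $p(k\xi)w_k=-A^{q-1}G_k$ for all $k$. Comparing Fourier coefficients, $v(t)=Aw(\xi t)$ solves (11) in distributions, hence classically. ∎

We now verify the three conditions. Each of the $2m$ factors in (10) contributes at most $1$ to the ratio in condition 1. We also use
$$\frac{|y+i\xi|}{|y+ik\xi|}\le\frac1k\sqrt{1+y^2/\xi^2}. \tag{12}$$

**Case (a).** Take $\xi_0=(d-b)/3$, $\beta=\frac12$ and $\kappa=\frac32$. The hypothesis gives $\xi_0\ge10(b+2)\ge20$.

*Condition 1.* By (12), the factors $y=b,b+2,b+4$ together contribute at most $1.04\,k^{-3}$. The factors $y=d-b,\ d-b+2,\ d-b+4$ have $y/\xi_0\le3.2$. Since $k\ge3$, together they contribute at most $(11.24/19.24)^{3/2}<0.45$. The product is less than $\frac12k^{-3}$.

*Condition 2.* Let $M=\frac1\pi\int_0^{2\pi}|w|^q$, so that $|G_k|\le M$. For normalized $L^p$ norms,
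$$\|w\|_{q+1}^{q+1}\ge\|w\|_q^q\,\|w\|_2\ge\|w\|_q^q/\sqrt2.$$
Since $\sum|w_k|\le0.039$, it follows that
$$\frac M{\sqrt2}\le\frac1\pi\int_0^{2\pi}Gw\le\operatorname{Re}G_1+0.039\,M.$$
Thus $\operatorname{Re}G_1\ge\frac23M$.

*Condition 3.* Keep the first three terms of (2) and use $\arctan y\le y$:
$$\psi(\xi_0)\ge\frac{3\pi}2-\frac{3(b+2)}{\xi_0}-\frac{3\xi_0}{d-b}\ge\frac{3\pi}2-1.3>\pi+0.27.$$
On the other hand, $0.234\,\beta\kappa^2<0.264$.

**Case (b).** Here $b=0$, $d\ge25$ and $q-1=6/d\le0.24$. Take $\xi_0=7$, $\beta=1.2$ and $\kappa=0.15$.

*Condition 1.* Apply (12) with $y=0,2,4$, and note that $\sqrt{53\cdot65}/49<1.2$.

*Condition 2.* On $X$ we have $|w|\le1.01$ and $|w_k|<0.007$. For $0<y\le1$,
$$0\le y-y^q\le(q-1)\,y\log(1/y)\le0.24/e<0.09.$$
The bound $|y^q-y|<0.09$ also holds for $1\le y\le1.01$. Hence $|G-w|\le0.09$. As $G-w$ is real, each of its Fourier coefficients has modulus at most $\frac4\pi\cdot0.09<0.115$. So $\operatorname{Re}G_1\ge0.885$ and $|G_k|\le0.122<0.15\cdot0.885$.

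*Condition 3.* By (2), $\psi(7)$ increases with $d$, so we may take $d=25$. Then $\psi(7)$ lies in $(0,3\pi/2)$ and is an argument of
$$7i\,(2+7i)(4+7i)(25-7i)(27-7i)(29-7i)=-7\,(1267910+12450\,i).$$
Therefore $\psi(7)=\pi+\arctan(12450/1267910)>\pi+0.009$, whereas $0.234\,\beta\kappa^2<0.007$. ∎

## 5. Proofs of the corollaries

*Proof of Corollary 3.* We have $\int_0^\infty\xi(s^2+\xi^2)^{-1}ds=\pi/2$. If $m\le2$ or $d\le4$, the bounded intervals in (2) cover almost every point at most twice. So (H) holds.

Let $m=3$ and $d\le24$. By (2), $\psi$ is largest when $b=0$ and $d=24$. In that case $\psi(\xi)\in(0,3\pi/2)$ is an argument of
$$(\xi^2+24i\xi)(\xi^2+52+24i\xi)(\xi^2+112+24i\xi).$$
The imaginary part of this product is $24\xi(3\xi^4-248\xi^2+5824)$, which is positive because $248^2<12\cdot5824$. Hence $\psi<\pi$. Sharpness follows from Theorem 2(b).

For the last assertion, maximizing in $\xi$ shows that the $j$th term of (2) is at most $\arcsin\frac{|d-2a|}{d+4j}$. Under the stated condition this is less than $\pi/m$. ∎

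*Proof of Corollary 4.* The hypothesis says that $d\ge31a+60$. So $a<d/2$ and $b=a$, and Theorem 2(a) provides an unbounded radial solution $u$. Since $|D^ju|\le C|x|^{-a-j}$ for $j\le2m$ and $2a+2m<n$, we have $u\in H^m(B_1)\cap L^{q+1}(B_1)$. The equation holds across $0$, because cutting off a test function at radius $r$ produces an error $O(r^{d-a})$.

Choose a closed annulus $r_1\le|x|\le r_2$ in $B_1\setminus\{0\}$ on which $u\ne0$. Then $u$ is smooth near this annulus. Choose $\eta\ge0$, equal to $1$ on $B_{r_1}$ and $0$ outside $B_{r_2}$, such that both $\eta$ and $\eta^q$ are smooth. Put $U=\eta u$. Then
$$f=LU+|U|^{q-1}U\in C_c^\infty(B_1).$$
By strict convexity, $U$ is the unique minimizer and the only solution in $H_0^m\cap L^{q+1}$. ∎

## 6. Proof of Theorem 5

### Part (i)

In these dimensions, Maz'ya's weighted positivity theorem [M1, M2] states that, for some $c>0$,
$$\int|x-x_0|^{-d}\,\varphi L\varphi\,dx\ge c\,\varphi(x_0)^2 \tag{13}$$
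for all $x_0$ and all real $\varphi\in C_c^\infty(\mathbb R^n)$. It extends to $C_c^{2m}$ by approximation.

The Kelvin transform $\varphi\mapsto|y|^{-d}\varphi(y/|y|^2)$ preserves the measure $\varphi L\varphi\,dx$. Apply (13) to the transformed function, with poles $0$ and $x_0/|x_0|^2$. For $\varphi\in C_c^{2m}(\mathbb R^n\setminus\{0\})$ this gives
$$\int|x|^d\varphi L\varphi\ge0,\qquad\int\frac{|x|^d}{|x-x_0|^d}\,\varphi L\varphi\ge c\,|x_0|^d\varphi(x_0)^2. \tag{14}$$

Let $u$ solve (3), and put $S(r)=\sum_{j\le m}r^{2j}\operatorname{avg}_{B_{2r}\setminus B_r}|D^ju|^2$. By Lemma 6 and scaling,
$$S(r)\le Cr^{-2a},\qquad S(r)\le C\operatorname{avg}_{B_{4r}\setminus B_{r/2}}u^2. \tag{15}$$
Let $\zeta_r$ be a standard cutoff which vanishes on $B_r$, equals $1$ on $B_{1/2}\setminus B_{2r}$, and equals a fixed function in $C_c^\infty(B_1)$ outside $B_{1/2}$. For $\varphi=\zeta_ru$ we have
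$$\varphi L\varphi\le-\zeta_r^2|u|^{q+1}+\varphi\,[L,\zeta_r]u.$$
We integrate this against four weights in turn, with $0<|x_0|<\frac14$. In each case the outer commutator term is bounded uniformly in $r$ and $x_0$. If the weight has size $r^\gamma$ on $B_{2r}\setminus B_r$, integration by parts bounds the inner commutator term by $Cr^{d+\gamma}S(r)$ for small $r$. This last constant may depend on $x_0$.

1. We first show that $r^{2d}S(r)\to0$. If $a<d$, this follows from (15). If $a=d$, the weight $|x|^d$ and (14) give $\int_{B_{1/2}}|x|^d|u|^{q+1}<\infty$. Since $d(q+1)=n+d$, the claim follows from Hölder's inequality and the second bound in (15).
2. Use the weight $|x|^d|x-x_0|^{-d}$ and let $r\to0$. The inner term vanishes by step 1, so (14) gives $|x_0|^du(x_0)^2\le C$. By (15), $r^dS(r)\le C$.
3. The weight $1$ now gives $\int|D^m(\zeta_ru)|^2\le C$. By Hardy's inequality and Fatou's lemma, $\sum_{j\le m}\int_{B_{1/2}}|x|^{2j-2m}|D^ju|^2<\infty$. Hence $r^dS(r)\to0$.
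4. Use the weight $|x-x_0|^{-d}$ and let $r\to0$. By (13), $u(x_0)^2\le C$. ∎

### Part (ii)

For a unit vector $e$, the beta integral and the duplication formula give
$$\operatorname{avg}_{\omega\in S^{n-1}}|e-\omega|^{-d}=2^{-d}\,\frac{B(m-\frac12,\frac{n-1}2)}{B(\frac{n-1}2,\frac{n-1}2)}=\prod_{j=m}^{2m-2}\frac{2j}{2j+d}.$$
The product decreases in $d$. It also decreases in $m$, because $(1+\frac d{4m-2})(1+\frac d{4m})>1+\frac d{2m}$. It equals $4/9$ for $(m,d)=(2,5)$ and $16/33$ for $(m,d)=(3,3)$. So it is less than $\frac12$ in all the dimensions considered.

Let $\mu\ge0$ be a smooth radial function supported in a thin closed shell $K$ around the unit sphere. Normalize it so that $U=\Gamma*\mu$ satisfies $U(0)=1$. Spherical means of $\Gamma$ are continuous near the unit sphere, since $d<n-1$. Hence $\max_KU<\frac12$ if $K$ is thin enough. Fix $\Lambda>1$ with $\max_KU<1/(1+\Lambda)$.

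For large $R$ and $x\ne0$, define
$$u_0(x)=-\sum_{j\in\mathbb Z}(-\Lambda)^jU(R^jx),\qquad\nu(x)=\sum_{j\in\mathbb Z}(-\Lambda)^jR^{2mj}\mu(R^jx).$$
These series converge locally uniformly with all derivatives. They satisfy $Lu_0=-\nu$ and $u_0(x/R)=-\Lambda u_0(x)$. As $R\to\infty$,
$$u_0\to\frac1{1+\Lambda}-U>0\quad\text{uniformly on }K.$$
Fix $R$ so large that $u_0>0$ on $K$, the shells $R^{-j}K$ are disjoint, and
$$\alpha=\frac{\log\Lambda}{\log R}<\min(a,d/2).$$
Then $\nu u_0\ge0$. Moreover $u_0=|x|^{-\alpha}w_0(t)$ with $w_0(t+\log R)=-w_0(t)$.

*The inequality.* We have $|P_0(\alpha+i\xi)|\ge P_0(\alpha)>0$ for real $\xi$. So for small $\tau>0$, Fourier series give a smooth real solution of
$$\big(P_0(\alpha+\partial_t)+\tau\big)w_\tau=P_0(\alpha+\partial_t)w_0$$
with the same antiperiod, and $w_\tau\to w_0$ uniformly as $\tau\to0$. For small $\tau$, the function $u_\tau=|x|^{-\alpha}w_\tau$ is still positive on $K$. Thus $\nu u_\tau\ge0$, and
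$$u_\tau Lu_\tau\le-\tau|x|^{-2m}u_\tau^2 .$$
Since $\alpha<a$, we have $|u_\tau|^{q-1}\le C|x|^{-2m}$ in $B_1$. A small positive multiple of $u_\tau$ is therefore a solution of (3), unbounded near $0$.

*The Dirichlet problem.* Let $V_0=\mu/u_0$ on $K$ and $V_0=0$ elsewhere. This function is smooth and nonnegative. Choose a smooth odd nondecreasing function $\gamma$ which vanishes near $0$ and satisfies $\gamma(y)=y$ for $|y|\ge\min_Ku_0$. Set
$$g(x,y)=\sum_{j\ge0}R^{2mj}V_0(R^jx)\,\Lambda^j\gamma(\Lambda^{-j}y).$$
For bounded $y$ the sum is finite, so $g$ is smooth. It is odd and nondecreasing in $y$, and $g(x,u_0)=\nu$ in $B_1\setminus\{0\}$.

Since $\alpha<d/2$, we have $u_0\in H^m(B_1)$ and $\nu\in L^{2n/(n+2m)}(B_1)$, and the equation $Lu_0+g(x,u_0)=0$ holds across $0$. Take $\eta\in C_c^\infty(B_1)$ equal to $1$ near $0$. Then
$$f=L(\eta u_0)+g(x,\eta u_0)\in C_c^\infty(B_1).$$
Suppose $z$ were a classical solution with this $f$ and zero Dirichlet data. Test the difference of the two equations with $z-\eta u_0\in H_0^m$. Monotonicity of $g$ gives $z=\eta u_0$, which is unbounded. This is a contradiction. ∎
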